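\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dn}{\partial_\nu}

\title{\bf Exponential Stability of Clamped Thermoelastic Plates\\ with Thermal Damping of Cattaneo's Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thermoelastic plate without rotational inertia is a standard example of a system that loses exponential stability when Fourier's law is replaced by Cattaneo's law. This loss was found for hinged plates, and we show that it disappears when the plate is clamped. A clamped plate with a heat-conducting edge is exponentially stable in every smooth bounded domain, uniformly for bounded relaxation time and rotational inertia. If heat is exchanged only through a part of the edge, the plate without rotational inertia is exponentially stable if and only if the purely elastic plate is exactly observable from that part, up to finitely many modes. The damping comes from the conversion of bending waves into second sound at the boundary. We also obtain exponential decay for the Gurtin--Pipkin law and for von K\'arm\'an plates with large data.
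\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary $\Gamma$ and outward normal $\nu$. We study the thermoelastic plate
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_{tt}-m\Delta u_{tt}+\sigma\Delta^2u+\Delta\theta=0,\\[1mm]
\theta_t+\dv q-\Delta u_t=0,\\[1mm]
\tau q_t+q+\nabla\theta=0
\end{array}\right.\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Here $u$ is the deflection, $\theta$ the temperature and $q$ the heat flux. The rotational inertia is $m\ge0$, the stiffness is $\sigma>0$ and the relaxation time is $\tau>0$. The plate is clamped, and it exchanges heat through a nonempty open set $\Gamma_0\subset\Gamma$ with smooth, possibly empty, relative boundary:
\begin{equation}\label{bc}
u=\dn u=0\ \text{ on }\Gamma,\qquad q\cdot\nu=h\theta\ \text{ on }\Gamma_0,\qquad q\cdot\nu=0\ \text{ on }\Gamma\setminus\Gamma_0 .
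\end{equation}
We fix $h\in(0,\infty]$. The value $h=\infty$ stands for the isothermal condition $\theta=0$ on $\Gamma_0$, and in that case all terms with a factor $h$ are omitted. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2(\Omega)$, and add a subscript $\Gamma$ or $\Gamma_0$ for the $L^2$ spaces on the boundary.

The third equation in \eqref{sys} is Cattaneo's law \cite{Cat}. It makes heat travel as a wave, called second sound, and it reduces to Fourier's law when $\tau=0$. The energy
\[
\cE=\tfrac12\big(\sigma\|\Delta u\|^2+\|u_t\|^2+m\|\nabla u_t\|^2+\|\theta\|^2+\tau\|q\|^2\big)
\]
satisfies $\cE'=-\|q\|^2-h\|\theta\|^2_{\Gamma_0}$. Only the thermal variables are damped, so this is indirect damping in the sense of Russell \cite{Rus}, who asked how such mechanisms compare with direct ones.

Under Fourier's law the plate is exponentially stable, with or without rotational inertia; see Kim \cite{Kim} and Avalos and Lasiecka \cite{AL}. In 2009, Fern\'andez Sare and Racke \cite{FR} discovered that Cattaneo's law can destroy the exponential stability of a Timoshenko beam. Quintanilla and Racke \cite{QR} found the same effect for the hinged plate with $m=0$, and Fern\'andez Sare and Mu\~noz Rivera \cite{FM} determined the optimal polynomial rate. Related results are known in the whole space \cite{RU}, for the Gurtin--Pipkin law \cite{GMP,GS} and for a string--beam structure \cite{Shel}.

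These examples led to an abstract theory in which the inertia, the coupling and the conduction are powers $A^\gamma,A^\alpha,A^\beta$ of the elastic operator $A$. Fern\'andez Sare, Liu and Racke \cite{FLR} showed that Cattaneo's law destroys exponential stability for most exponents. Han, Kuang and Zhang \cite{HKZ} and Deng, Han, Kuang and Zhang \cite{DHKZ,DHKZ2} then obtained the polynomial rates. The plate with $m=0$ is the point $\alpha=\beta=\frac12$, where the optimal order in \cite{DHKZ} is $t^{-1}$. This theory rests on a common eigenbasis for the elastic and thermal operators, which exists for the hinged plate but not for the clamped one. One may expect its conclusions to survive a change of boundary conditions. For Timoshenko and Bresse systems with Fourier's law and unequal wave speeds, such persistence was recently proved by de Lima \cite{dL}.

In this paper we show that the expectation is false for plates. If $\Gamma_0=\Gamma$, or more generally if $\Gamma_0$ satisfies the usual multiplier condition, then \eqref{sys}--\eqref{bc} is exponentially stable even for $m=0$. The rate is uniform as $m\to0$ and $\tau\to0$ in any manner. For $m=0$ we also characterize all sets $\Gamma_0$ that give exponential stability. They are exactly the sets from which the undamped elastic plate is observable at high frequencies. Thus the indirect damping obeys the same condition as a direct mechanical control on $\Gamma_0$. To our knowledge, exponential stability for $m=0$ was not known in any domain.

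The reason can be seen heuristically. A bending wave of large frequency $s$ has wave number of order $\sqrt s$ and carries the temperature $\theta\approx\Delta u$. Its heat flux is of order $s^{-1/2}$, so it loses energy at the rate $s^{-1}$. This accounts for the known polynomial decay. On a hinged edge $\Delta u=0$, and the wave is compatible with the condition $\theta=0$. On a clamped edge $\Delta u$ does not vanish. The thermal boundary condition then forces the emission of a second sound wave of comparable amplitude, and this wave is damped at a rate independent of $s$.

Our proofs combine several classical tools: the frequency domain argument by contradiction \cite{LZ}, the splitting of time-harmonic fields into Helmholtz waves, Rellich multipliers and the Hilbert uniqueness method \cite{Lions}, and wave packets \cite{RTTT}. The new step is to transfer smallness from second sound in the interior to the boundary values of the bending wave, which lives at a different scale.

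Section \ref{s2} contains the main results and some tools. Section \ref{s3} proves uniform exponential stability. Sections \ref{s4} and \ref{s5} prove that the observability condition is sufficient and necessary. Section \ref{s6} gives three applications.

\section{Preliminaries and Main Results}\label{s2}

Let $H_m=L^2(\Omega)$ if $m=0$ and $H_m=H^1_0(\Omega)$ if $m>0$, with $\|v\|_m^2=\|v\|^2+m\|\nabla v\|^2$, and let $M=I-m\Delta:H_m\to H_m'$. The state space is
\[
\cH=H_0^2(\Omega)\times H_m\times L^2(\Omega)\times L^2(\Omega)^n,\qquad
\|U\|_\cH^2=\sigma\|\Delta u\|^2+\|v\|_m^2+\|\theta\|^2+\tau\|q\|^2,
\]
where $U=(u,v,\theta,q)$. Put $V=H^1(\Omega)$ if $h<\infty$ and $V=\{\theta\in H^1(\Omega):\theta|_{\Gamma_0}=0\}$ if $h=\infty$. The problem becomes $U'=\cA U$ with
\[
\cA U=\big(v,\ -M^{-1}\Delta(\sigma\Delta u+\theta),\ \Delta v-\dv q,\ -\tau^{-1}(q+\nabla\theta)\big).
\]
The domain $\mathcal D(\cA)$ consists of all $U\in\cH$ such that $v\in H^2_0$, $\theta\in V$, $\Delta(\sigma\Delta u+\theta)\in H_m'$, $\dv q\in L^2$, and $(\dv q,\varphi)+(q,\nabla\varphi)=h(\theta,\varphi)_{\Gamma_0}$ for all $\varphi\in V$.

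\begin{lemma}
The operator $\cA$ generates a $C_0$-semigroup of contractions, $0\in\rho(\cA)$, and
\begin{equation}\label{diss}
\re\langle\cA U,U\rangle_\cH=-\|q\|^2-h\|\theta\|_{\Gamma_0}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Integration by parts gives \eqref{diss}. To solve $\cA U=(f_1,f_2,f_3,f_4)$, put $v=f_1$ and find $\theta\in V$ from the coercive problem
\[
(\nabla\theta+\tau f_4,\nabla\varphi)+h(\theta,\varphi)_{\Gamma_0}=(\Delta f_1-f_3,\varphi),\qquad\varphi\in V.
\]
Then put $q=-\nabla\theta-\tau f_4$ and solve $\sigma\Delta^2u=-\Delta\theta-Mf_2$ in $H^2_0$. Thus $\cA$ has a bounded inverse, and the Lumer--Phillips theorem applies.
\end{proof}

Let $(e_j)$ be an orthonormal basis of $L^2(\Omega)$ with $e_j\in H^2_0$, $\Delta^2e_j=\omega_j^2e_j$ and $\omega_j>0$. The wave packets of the clamped plate are the elements of
\[
\cP(\kappa,\eta)=\operatorname{span}\{e_j:\ |\omega_j-\kappa^2|\le\eta\}.
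\]

\begin{definition}
We consider two conditions on $\Gamma_0$.
\begin{itemize}
\item[(M)] There is $x_0\in\mathbb R^n$ such that $\{x\in\Gamma:(x-x_0)\cdot\nu>0\}\subset\Gamma_0$.
\item[(O)] There are $\eta\in(0,1]$ and $\kappa_0$ such that $\|\Delta\varphi\|_{\Gamma_0}\ge\eta\|\Delta\varphi\|$ for all $\kappa\ge\kappa_0$ and $\varphi\in\cP(\kappa,\eta)$.
\end{itemize}
\end{definition}

Condition (M) is the multiplier condition of Lions \cite{Lions}. It always holds when $\Gamma_0=\Gamma$. By the spectral criterion of \cite{RTTT}, condition (O) means exact observability up to finitely many modes: there are $T,C$ such that
\[
\|\Delta w(0)\|^2+\|w_t(0)\|^2\le C\int_0^T\|\Delta w\|_{\Gamma_0}^2\,dt
\]
for all clamped solutions of $w_{tt}+\Delta^2w=0$ orthogonal to a fixed finite set of eigenfunctions. The proofs use only the form (O).

Our first main result is the following.

\begin{theorem}\label{T1}
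Assume {\rm(M)}, and let $m_*,\tau_*>0$. There are $C,\omega>0$ such that
\[
\|e^{t\cA}\|_{\cL(\cH)}\le Ce^{-\omega t}\qquad\text{for all }t\ge0,\quad 0\le m\le m_*,\quad 0<\tau\le\tau_* .
\]
In particular, system \eqref{sys} with $m=0$ and $u=\dn u=\theta=0$ on $\Gamma$ is exponentially stable in every smooth bounded domain.
\end{theorem}

The second main result characterizes exponential stability in the absence of inertia.

\begin{theorem}\label{T2}
Let $m=0$. For any $\sigma,\tau>0$ and $h\in(0,\infty]$, the semigroup $e^{t\cA}$ is exponentially stable if and only if $\Gamma_0$ satisfies {\rm(O)}.
\end{theorem}

\begin{remark}
Condition (O) can fail (Example 1), although the dissipation $\|q\|^2$ acts on all of $\Omega$. The proofs also allow any positive constant in front of the term $q$ in Cattaneo's law. All other physical constants can be removed by scaling.
\end{remark}

We use the Gearhart--Pr\"uss--Huang theorem in the quantitative form due to Wei \cite{Wei}.

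\begin{lemma}\label{GP}
Let $\cA$ generate a contraction semigroup on a Hilbert space. If $\|(is-\cA)U\|\ge\omega\|U\|$ for all $s\in\mathbb R$ and $U\in\mathcal D(\cA)$, then $\|e^{t\cA}\|\le e^{\pi/2-\omega t}$. Conversely, exponential stability implies such an inequality with some $\omega>0$.
\end{lemma}

We freely use elliptic regularity for the Dirichlet problems for $\Delta$ and $\Delta^2$, and the trace inequality $\|\varphi\|_\Gamma^2\le C\|\varphi\|\|\varphi\|_{H^1}$. Let $d$ be the distance to $\Gamma$. The next inequality requires no boundary condition.

\begin{lemma}\label{interp}
For $\varphi\in H^1(\Omega)$ one has $\|\varphi\|^2\le C\|\varphi\|_{H^1}\|\varphi\|_{H^{-1}}$.
\end{lemma}
\begin{proof}
Let $\chi=\min(1,d/\ell)$ with $\ell$ small. Integration along normals gives $\|\varphi\|\le C\|\chi\varphi\|+C\ell\|\nabla\varphi\|$. Since $\chi^2\varphi\in H^1_0$, we have $\|\chi\varphi\|^2\le C\|\varphi\|_{H^{-1}}(\|\varphi\|_{H^1}+\ell^{-1}\|\varphi\|)$. Take for $\ell$ a small multiple of $\|\varphi\|/\|\varphi\|_{H^1}$.
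\end{proof}

For a smooth real vector field $X$, $\mu\in\mathbb R$ and $Z\in H^2(\Omega)$, put
\[
B_X(Z,\mu)=\int_\Gamma\Big(2\re\big(\dn Z\;X\cdot\nabla\bar Z\big)-X\cdot\nu\,\big(|\nabla Z|^2+\mu|Z|^2\big)\Big).
\]
Rellich's identity states that
\begin{equation}\label{rel}
B_X(Z,\mu)=2\re\big((\Delta-\mu)Z,X\cdot\nabla Z\big)+\int_\Omega\Big(2\re\sum_{i,j}\partial_iX_j\,\partial_iZ\,\partial_j\bar Z-\dv X\,\big(|\nabla Z|^2+\mu|Z|^2\big)\Big).
\end{equation}
We fix a smooth field $N$ equal to $\nu$ on $\Gamma$. Then
\begin{equation}\label{relN}
B_N(Z,\mu)=\|\dn Z\|_\Gamma^2-\|\nabla_\Gamma Z\|_\Gamma^2-\mu\|Z\|_\Gamma^2 .
\end{equation}

The last tool smooths functions along the boundary. Choose an even function $\vartheta\in C_c^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. For $\lambda\ge1$ put $\Pi_\lambda=\vartheta(\sqrt{-\Delta_\Gamma}/\lambda)$. By the functional calculus of \cite[Ch.~XII]{Tay}, for $j\ge0$ the families $\lambda^{-j}\Pi_\lambda$ and $\lambda^j(1-\Pi_\lambda)$ are bounded families of pseudodifferential operators of orders $-j$ and $j$. Hence, for a differential operator $P$ of order $l$ on $\Gamma$,
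\begin{equation}\label{comm}
\|[P,\Pi_\lambda]g\|_\Gamma\le C\lambda^{l-1-j}\|g\|_{H^j(\Gamma)},\qquad j\ge0 .
\end{equation}
Identify a collar $\{d<d_0\}$ with $[0,d_0)\times\Gamma$, and let $J$ be the density of Lebesgue measure in these coordinates, so that $J=1$ on $\Gamma$. Fix $\psi\in C_c^\infty([0,d_0))$ equal to $1$ near $0$, and define
\[
Q_\lambda W=W-\psi(d)J^{-1/2}(1-\Pi_\lambda)(J^{1/2}W).
\]
Let $E=\{W\in H^1(\Omega):\Delta W\in L^2\}$. For $W\in E$ the derivative $\dn W$ is defined in $H^{-1/2}(\Gamma)$.

\begin{lemma}\label{LQ}
The operators $Q_\lambda$ are uniformly bounded on $L^2$ and on $H^1$, and they map $E$ into $H^2$. For $W\in E$,
\begin{gather}
Q_\lambda W=\Pi_\lambda W,\qquad \dn Q_\lambda W=\Pi_\lambda\dn W+[\Pi_\lambda,\dn J^{1/2}]W\qquad\text{on }\Gamma,\label{Q1}\\
\|[\Delta,Q_\lambda]W\|\le C\lambda\|W\|+C\lambda^{-1}\|\Delta W\|.\label{Q2}
\end{gather}
For $W\in H^2$,
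\begin{equation}\label{Q3}
\|[\Delta,Q_\lambda]W\|+\lambda\|W-Q_\lambda W\|\le C\lambda^{-1}\|W\|_{H^2}.
\end{equation}
\end{lemma}
\begin{proof}
The uniform bounds hold because $\Pi_\lambda$ is a contraction on $L^2(\Gamma)$ and $H^1(\Gamma)$ and commutes with $\partial_d$. In the collar, $J^{1/2}\Delta J^{-1/2}=\partial_d^2+P(d)$, where $P(d)$ is a smooth family of second-order operators on $\Gamma$. Hence
\[
J^{1/2}[\Delta,Q_\lambda]J^{-1/2}=\psi\,[P(d),\Pi_\lambda]-(2\psi'\partial_d+\psi'')(1-\Pi_\lambda).
\]
Estimate \eqref{Q3} follows from \eqref{comm} with $j=2$ and from $\|(1-\Pi_\lambda)g\|_\Gamma\le C\lambda^{-j}\|g\|_{H^j(\Gamma)}$. Estimate \eqref{Q2} follows from \eqref{comm} with $j=0$ and the interior bound $\|\psi'(d)\nabla W\|\le C\lambda\|W\|+C\lambda^{-1}\|\Delta W\|$. Thus $Q_\lambda$ is continuous on $E$, and \eqref{Q1} extends from smooth functions by density. Finally, $Q_\lambda W\in E$ has a smooth trace, so it lies in $H^2$.
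\end{proof}

\section{Uniform Exponential Stability (Proof of Theorem \ref{T1})}\label{s3}

We argue by contradiction along sequences, and we suppress the index. The symbols $o$ and $O$ applied to functions refer to $L^2(\Omega)$ unless another space is named. We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b=O(a)$.

\begin{definition}
Consider sequences $m\in[0,m_*]$, $\tau\in(0,\tau_*]$, $s\ge0$, and put
\[
k=(1+s+ms^2)^{1/2},\qquad K=s\sqrt\tau .
\]
A sequence $U=(u,v,\theta,q)\in H_0^2\times H^2_0\times H^1\times (L^2)^n$ with $\|U\|_\cH=1$ is \emph{undamped} if $\|q\|+\|\theta\|_{\Gamma_0}=o(1)$ and
\begin{align}
isu-v&=f_1,&&\Delta f_1=o(1),\label{e1}\\
isMv+\Delta(\sigma\Delta u+\theta)&=f+\dv G,&&f=o(k),\quad G=o(1),\label{e2}\\
is\theta+\dv q-\Delta v&=f_3,&&f_3=o(1),\label{e3}\\
is\tau q+\nabla\theta&=r,&&r=o(1).\label{e4}
\end{align}
\end{definition}

The numbers $k$ and $K$ are the orders of the wave numbers of bending waves and of second sound. Allowing $f=o(k)$ will be useful in Example 3.

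\begin{proposition}\label{key}
Under {\rm(M)} there is no undamped sequence.
\end{proposition}

This implies Theorem \ref{T1}. Indeed, if the theorem fails, Lemma \ref{GP} gives sequences $m,\tau,s$ and unit vectors $U\in\mathcal D(\cA)$ with $(is-\cA)U=(f_1,f_2,f_3,f_4)=o(1)$ in $\cH$. By complex conjugation we may take $s\ge0$. By \eqref{diss} the sequence is undamped, with $f=f_2$, $G=-m\nabla f_2$ and $r=\tau f_4-q$.

For the rest of the section we fix an undamped sequence. Condition (M) is used only in the final step.

\subsection{Interior Estimates}

First, $s\to\infty$. Suppose that $s$ is bounded along a subsequence. Then \eqref{e4} and Poincar\'e's inequality give $\theta=o(1)$ in $H^1$. Testing \eqref{e3} with $v$ gives $\nabla v=o(1)$, and testing \eqref{e2} with $u$ gives $\Delta u=o(1)$. This contradicts $\|U\|_\cH=1$.

Hence $\sqrt s\le k\lesssim s$. We introduce
\[
y=\frac v{is}=u-\frac{f_1}{is}\in H^2_0,\qquad z=\sigma\Delta u+\theta,\qquad S=\theta-\Delta u .
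\]
Physically, $z$ is the bending moment and $S$ is the entropy. Equation \eqref{e2} reads
\begin{equation}\label{ez}
\Delta z=s^2y-ms^2\Delta y+f+\dv G .
\end{equation}
Since $k^2\|\nabla y\|^2\le(1+s)\|y\|\|\Delta y\|+m\|\nabla v\|^2$, we have
\begin{equation}\label{yb}
s\|y\|+k\|\nabla y\|+\|y\|_{H^2}\lesssim1 .
\end{equation}
We call a sequence of functions \emph{$k$-regular} if it is the sum of a term that is $O(k^2)$ in $H^2$ and a term that is $o(1)$ in $L^2$.

\begin{lemma}\label{Lint}
The sequences $z$ and $\theta$ are $k$-regular, and
\begin{gather}
S=o(1),\qquad (1+\sigma)\|\Delta y\|^2\to\tfrac12,\qquad\|v\|_m^2\to\tfrac12,\label{equi}\\
k+\|S\|_{H^1}\lesssim\|\nabla\theta\|=o(s\tau).\label{sep}
\end{gather}
In particular $\delta:=k^2/K^2\to0$.
\end{lemma}
\begin{proof}
By \eqref{e4}, $\nabla\theta=o(1+s\tau)$. Write $u=u_a+u_b$, where $u_a,u_b\in H^2_0$ solve
\[
\sigma\Delta^2u_a=-\Delta(\theta+ms^2y)+\dv G,\qquad\sigma\Delta^2u_b=s^2y+f .
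\]
By \eqref{yb} and elliptic regularity,
\[
\|u_a\|_{H^3}\lesssim k+\|\nabla\theta\|,\qquad\|u_a\|_{H^2}\lesssim1+ms,\qquad\|u_b\|_{H^4}\lesssim s .
\]
Therefore $\|u_b\|_{H^3}^2\lesssim\|u_b\|_{H^4}\|u-u_a\|_{H^2}\lesssim k^2$, and $\|S\|_{H^1}\lesssim k+\|\nabla\theta\|\lesssim s$. On the other hand, \eqref{e1} and \eqref{e3} give $isS=f_3-\Delta f_1-\dv q$, so $\|S\|_{H^{-1}}=o(1/s)$. Lemma \ref{interp} yields $S=o(1)$.

Now $z=(1+\sigma)\Delta u+S$. Testing \eqref{ez} with $y$ gives $(1+\sigma)\|\Delta y\|^2=\|v\|_m^2+o(1)$. The normalization gives $(1+\sigma)\|\Delta y\|^2+\|v\|_m^2=1+o(1)$. This proves \eqref{equi}. Next,
\[
\|\Delta y\|^2=(\theta,\Delta y)+o(1)=-(\nabla\theta,\nabla y)+o(1).
\]
By \eqref{yb} and \eqref{equi} this forces $k\lesssim\|\nabla\theta\|$, and \eqref{sep} follows. Since $s\tau\lesssim K$, we get $\delta\to0$. Finally,
\[
(1+\sigma)\Delta^2u=(s^2y-ms^2\Delta y+f)+(\dv G-\Delta S).
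\]
The first bracket is $O(k^2)$ in $L^2$ and the second is $o(1)$ in $H^{-2}$. So $\Delta u$ is $k$-regular, and hence so are $z$ and $\theta$.
\end{proof}

\begin{remark}\label{poly}
Lemma \ref{Lint} has two consequences for every nonempty $\Gamma_0$ and fixed $\tau$. If $m>0$ is fixed, then $k\asymp s$ contradicts \eqref{sep}, so the semigroup is exponentially stable. If $m=0$ and $(is-\cA)U=o(1/(1+s))$, then \eqref{diss} and \eqref{e4} give $\nabla\theta=o(k)$, again contradicting \eqref{sep}. So the resolvent is $O(1+|s|)$ on the imaginary axis, and $\|e^{t\cA}\cA^{-1}\|=O(t^{-1})$ by \cite{BT}. This is the order known for the hinged plate.
\end{remark}

\subsection{Decomposition into Three Waves}

The function
\[
D(\mu)=\sigma\mu+\frac{K^2\mu}{K^2+\mu}+ms^2-\frac{s^2}\mu
\]
increases from $-\infty$ to $+\infty$ on each of $(-\infty,-K^2)$, $(-K^2,0)$ and $(0,\infty)$. Denote its zeros by
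\[
\mu_3=-k_3^2<-K^2<\mu_1=-k_1^2<0<\mu_2=k_2^2,\qquad k_j>0 .
\]
The indices $1,2,3$ correspond to a bending wave, an evanescent wave and second sound. Put
\[
a_j=-\frac{\mu_j}{K^2+\mu_j},\qquad b_j=\frac{s^2}{\mu_j},\qquad c_j=1+\sigma+a_j .
\]
Then $D(\mu_j)=0$ means $c_j\mu_j^2+ms^2\mu_j=s^2$. Since $c_1\ge1+\sigma$, we get $k_1\lesssim k$. Hence $a_1=O(\delta)$, and so $k_1\asymp k$. Since $\sigma\le c_2\le1+\sigma$, we get $k_2^2\lesssim s$ and $b_2=c_2k_2^2+ms^2\lesssim k^2$. Finally, $0<c_3=ms^2k_3^{-2}+s^2k_3^{-4}\le\delta+\delta^2$, which gives $k_3^2/K^2\to1+1/\sigma$. In summary,
\begin{equation}\label{coef}
\begin{gathered}
k_1\asymp k,\qquad k_2^2\lesssim s,\qquad k_3\asymp K,\qquad |a_1|+|a_2|+c_3\lesssim\delta,\\
0<-b_1\lesssim s,\qquad 0<b_2\lesssim k^2,\qquad|b_3|\le\delta s .
\end{gathered}
\end{equation}
We set $\epsilon=(a_1-a_2)/(a_3-a_2)=O(\delta)$ and $\beta=b_1-(1-\epsilon)b_2-\epsilon b_3$.

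\begin{lemma}\label{Lw}
There are $W_1,W_2,W_3,\zeta\in E$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $(\Delta-\mu_j)W_j=o(k)$ for $j=1,2$, and $(\Delta-\mu_3)W_3=o(K)$.
\item[\rm(ii)] $W_1-W_2=\epsilon W_3+\beta y-\zeta$, where $\|\zeta\|_{H^1}=o(1)$ and $\dn\zeta=0$.
\item[\rm(iii)] $\|W_1-W_3-(a_1-a_3)\theta\|_\Gamma=o(1)$.
\item[\rm(iv)] $\|\nabla W_3\|+K\|W_3\|=o(K)$.
\item[\rm(v)] $\|W_1\|\asymp1$. For $j=1,2$, $W_j$ is $k$-regular and $\Delta W_j=O(k^2)$.
\end{enumerate}
If $m=0$, $\tau$ is fixed, $G=0$ and $f=o(1)$, then moreover
\begin{equation}\label{fine}
(\Delta-\mu_j)W_j=o(1)\quad(j=1,2),\qquad\|\zeta\|_{H^1}=o(1/s).
\end{equation}
\end{lemma}
\begin{proof}
From \eqref{e1}, \eqref{e3} and \eqref{e4},
\[
z=\sigma\Delta y+\theta+\frac{\sigma}{is}\Delta f_1,\qquad\Delta\theta=-K^2(\theta-\Delta y)-is\tau f_3+\dv r .
\]
Let $Y_j=z+a_j\theta+b_jy$. The coefficients satisfy
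\[
s^2=\mu_jb_j,\qquad-a_jK^2=\mu_j(1+a_j),\qquad b_j+a_jK^2-ms^2=\sigma\mu_j .
\]
Together with \eqref{ez}, this gives $(\Delta-\mu_j)Y_j=g_j+\dv G_j$, where
\[
g_j=f-\frac{\sigma\mu_j}{is}\Delta f_1-ia_js\tau f_3,\qquad G_j=G+a_jr .
\]
Since $\delta s\tau=k^2/s$, we have
\begin{equation}\label{src}
\|g_j\|\le\|f\|+o(k^2/s),\quad\|G_j\|\le\|G\|+o(\delta)\quad(j=1,2),\qquad g_3=o(K),\quad G_3=o(1).
\end{equation}

We remove the divergence terms. Put $\ell_1=\ell_2=k$ and $\ell_3=K$, and define $\zeta_j\in H^1$ by
\[
(\nabla\zeta_j,\nabla\varphi)+\ell_j^2(\zeta_j,\varphi)=(G_j,\nabla\varphi),\qquad\varphi\in H^1 .
\]
Then $\|\nabla\zeta_j\|+\ell_j\|\zeta_j\|\lesssim\|G_j\|$, and $(\Delta-\mu_j)(Y_j-\zeta_j)=g_j-(\ell_j^2-\mu_j)\zeta_j$. Set
\[
W_1=Y_1-\zeta_1,\quad W_2=(1-\epsilon)(Y_2-\zeta_2),\quad W_3=Y_3-\zeta_3,\quad\zeta=\zeta_1-(1-\epsilon)\zeta_2-\epsilon\zeta_3 .
\]
Now \eqref{src} gives (i) and \eqref{fine}. The choice of $\epsilon$ gives
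\[
Y_1-(1-\epsilon)Y_2-\epsilon Y_3=\beta y,\qquad G_1-(1-\epsilon)G_2-\epsilon G_3=0 .
\]
By the second identity, $\zeta$ solves a homogeneous Neumann problem with a source in $L^2$. This proves (ii). Property (iii) holds because $y=0$ on $\Gamma$.

For (iv), write $Y_3=-\sigma S+c_3\theta+b_3y$ and use \eqref{yb}--\eqref{coef}; note that $|b_3|\|\nabla y\|\lesssim\delta s/k\le\delta k$.

For (v), we have $W_1=(1+\sigma)\Delta y+b_1y+o(1)$. Thus $W_1=O(1)$ and
\[
\re(W_1,\Delta y)=(1+\sigma)\|\Delta y\|^2+|b_1|\|\nabla y\|^2+o(1)\ge\tfrac12+o(1).
\]
The $k$-regularity follows from Lemma \ref{Lint} and $|b_1|+b_2\lesssim k^2$. The bound on $\Delta W_j$ follows from (i), since $k_2^2\|W_2\|\lesssim k_2^2+s^2\|y\|\lesssim s$.
\end{proof}

\subsection{Boundary Estimates}

Second sound is small in the interior. We show that its boundary values are small at tangential frequencies below $\Lambda:=k_3/4$.

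\begin{lemma}\label{L3}
One has $\|\Pi_\Lambda W_3\|_\Gamma=o(1)$, $\|\Pi_\Lambda\dn W_3\|_\Gamma=o(K)$ and $\|W_3\|_\Gamma=o(K^{1/2})$.
\end{lemma}
\begin{proof}
The last bound follows from Lemma \ref{Lw}(iv) and the trace inequality. Let $Z=Q_\Lambda W_3$. By \eqref{Q2} and Lemma \ref{Lw}(i),(iv), the functions $(\Delta-\mu_3)Z$, $\nabla Z$ and $KZ$ are all $o(K)$. So $B_N(Z,\mu_3)=o(K^2)$ by \eqref{rel}. Since $\|\nabla_\Gamma Z\|_\Gamma\le2\Lambda\|Z\|_\Gamma$, formula \eqref{relN} gives
\[
\|\dn Z\|_\Gamma^2+\tfrac34k_3^2\|Z\|_\Gamma^2=o(K^2).
\]
It remains to use \eqref{Q1}.
\end{proof}

Next we estimate the bending wave by its trace. We fix $R\ge1$ and put $\lambda=Rk$. In the rest of this section, constants $C$ do not depend on $R$, while $o(\cdot)$ refers to the limit along the sequence with $R$ fixed. Since $k=o(K)$, eventually $\Pi_\lambda=\Pi_\lambda\Pi_\Lambda$. So Lemma \ref{L3} also holds with $\Pi_\lambda$.

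\begin{lemma}\label{L1}
One has $k_2\|W_2\|=o(k)$ and $\|\Pi_\lambda W_1\|_\Gamma\le C+o(1)$. For each fixed $x_0\in\mathbb R^n$,
\begin{equation}\label{obs}
\|W_1\|^2\le\frac{k_1^2+k_2^2}{2k_1^2}\int_\Gamma(x-x_0)\cdot\nu\,|\Pi_\lambda W_1|^2+\frac CR+o(1).
\end{equation}
\end{lemma}
\begin{proof}
For $j=1,2$ put $Z_j=Q_\lambda W_j$ and $F_j=(\Delta-\mu_j)Z_j$. By Lemma \ref{Lw}(v), $W_j=W'+W''$ with $\|W'\|_{H^2}\lesssim k^2$, $W''=o(1)$ and $\Delta W''=O(k^2)$. Applying \eqref{Q3} to $W'$ and \eqref{Q2} to $W''$ gives
\begin{equation}\label{Zj}
k^{-1}\|F_j\|+\|Z_j-W_j\|\le C/R+o(1).
\end{equation}
Here the clamped condition enters. Since $y=\dn y=0$ on $\Gamma$, Lemma \ref{Lw}(ii) gives
\begin{equation}\label{cauchy}
W_1-W_2=\epsilon W_3-\zeta,\qquad\dn(W_1-W_2)=\epsilon\,\dn W_3\qquad\text{on }\Gamma .
\end{equation}
As $|\epsilon|K\lesssim k$, Lemma \ref{L3} and \eqref{Q1} imply
\begin{equation}\label{match}
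k\|Z_1-Z_2\|_\Gamma+\|\nabla(Z_1-Z_2)\|_\Gamma=o(k).
\end{equation}
Put $\Theta=1+\|Z_1\|_\Gamma+k^{-1}\|\nabla Z_1\|_\Gamma$. By \eqref{match}, for any fixed field $X$,
\begin{equation}\label{diff}
B_X(Z_1,\mu_1)-B_X(Z_2,\mu_2)=(k_1^2+k_2^2)\int_\Gamma X\cdot\nu\,|Z_1|^2+o(k^2)\Theta .
\end{equation}
Green's formula reads $\|\nabla Z_j\|^2+\mu_j\|Z_j\|^2=(\dn Z_j,Z_j)_\Gamma-(F_j,Z_j)$. Using $\|Z_1\|\le C$ and $\|Z_2\|\le C\|\nabla Z_2\|+C\|Z_2\|_\Gamma$, we obtain, far enough along the sequence,
\begin{equation}\label{green}
\big|\|\nabla Z_1\|^2-k_1^2\|Z_1\|^2\big|\le Ck\Theta^2,\qquad\|\nabla Z_2\|^2+k_2^2\|Z_2\|^2\le C\|F_2\|^2+Ck\Theta^2 .
\end{equation}
Thus \eqref{rel} gives $|B_N(Z_j,\mu_j)|\le Ck^2+Ck\Theta^2$. From \eqref{diff} with $X=N$, and from \eqref{relN} for $Z_1$, we get
\[
\|Z_1\|_\Gamma^2\le C+o(1)\Theta^2,\qquad k^{-2}\|\nabla Z_1\|_\Gamma^2\le8R^2\|Z_1\|_\Gamma^2+C+o(1)\Theta^2 .
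\]
Hence $\Theta$ is bounded for fixed $R$, and $\|\Pi_\lambda W_1\|_\Gamma=\|Z_1\|_\Gamma\le C+o(1)$. By \eqref{Zj} and \eqref{green}, $k_2\|W_2\|\le(C/R+o(1))k$ for every $R$, so $k_2\|W_2\|=o(k)$.

Now take $X=x-x_0$. The right side of \eqref{rel} becomes
\[
2\re(F_j,X\cdot\nabla Z_j)+2\|\nabla Z_j\|^2-n\big(\|\nabla Z_j\|^2+\mu_j\|Z_j\|^2\big).
\]
By \eqref{Zj} and \eqref{green},
\[
\big|B_X(Z_1,\mu_1)-2k_1^2\|W_1\|^2\big|+|B_X(Z_2,\mu_2)|\le(C/R+o(1))k^2 .
\]
Inserting this into \eqref{diff} proves \eqref{obs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $x_0$ from (M). Choose $\chi\in C_c^\infty(\Gamma_0)$ equal to $1$ on the compact set $\{x\in\Gamma:(x-x_0)\cdot\nu\ge1/R\}$. By \eqref{sep} and the trace inequality, $\|\theta\|_\Gamma=o(\sqrt s)=o(k)$. Hence, by \eqref{comm},
\[
\|\chi\Pi_\lambda\theta\|_\Gamma\le\|\chi\theta\|_\Gamma+\|[\chi,\Pi_\lambda]\theta\|_\Gamma=o(1).
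\]
Lemmas \ref{Lw}(iii) and \ref{L3} then give $\|\chi\Pi_\lambda W_1\|_\Gamma=o(1)$. By Lemma \ref{L1}, $\|W_1\|^2\le C/R+o(1)$. Since $R$ is arbitrary, this contradicts $\|W_1\|\asymp1$.
\end{proof}

\section{Sufficiency of the Observability Condition (Proof of Theorem \ref{T2})}\label{s4}

In this section and the next, $m=0$ and $\tau$ is fixed. We replace the multiplier $x-x_0$ by a test function obtained from a boundary control problem for the elastic plate.

We need notation for families of smooth functions on $\Omega$ or $\Gamma$ that depend on a large parameter $\kappa$. We write $\varphi=O^\infty(\alpha)$ if $\|\varphi\|_{H^j}=O(\kappa^j\alpha)$ for every $j\ge0$, and we define $o^\infty(\alpha)$ in the same way. By interpolation, $\varphi=O^\infty(\alpha)$ and $\|\varphi\|_{L^2}=o(\alpha)$ together imply $\varphi=o^\infty(\alpha)$. The trace of an $O^\infty(\alpha)$ family is $O^\infty(\kappa^{1/2}\alpha)$. The boundary layer
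\[
L(g_0,g_1)=\psi(\kappa d)\,(g_0-d\,g_1)
\]
has trace $g_0$ and normal derivative $g_1$, and
\begin{equation}\label{lift}
g_0=O^\infty(\alpha),\quad g_1=O^\infty(\kappa\alpha)\quad\Longrightarrow\quad L(g_0,g_1)=O^\infty(\kappa^{-1/2}\alpha).
\end{equation}
For clamped functions, the multiplier $N\cdot\nabla\bar w$ gives the classical estimate (cf.\ \cite{Lions})
\begin{equation}\label{hid}
\|\Delta w\|_\Gamma^2\le C\big(\|w\|_{H^2}^2+\kappa^4\|w\|^2+\|(\Delta^2-\kappa^4)w\|\,\|\nabla w\|\big),\qquad w\in H^4\cap H^2_0 .
\end{equation}
Indeed, $\re(\Delta^2w,N\cdot\nabla w)=-\frac12\|\Delta w\|_\Gamma^2+O(\|w\|_{H^2}^2)$ and $\re(w,N\cdot\nabla w)=O(\|w\|^2)$.

\begin{lemma}\label{Ltr}
If $\varphi\in H^2_0$, $\varphi=O^\infty(\kappa^{-2})$ and $(\Delta^2-\kappa^4)\varphi=O^\infty(\kappa)$, then $\Delta\varphi|_\Gamma=O^\infty(1)$. This applies uniformly to all $\varphi\in\cP(\kappa,1)$ with $\|\Delta\varphi\|\le1$.
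\end{lemma}
\begin{proof}
Let $T$ be a product of $j$ fields of the form $\psi(d)T'$, where $T'$ is a smooth vector field on $\Gamma$. These fields commute with $\partial_d$ near $\Gamma$. So $T\varphi\in H_0^2$, and $\Delta T\varphi=\partial_d^2T\varphi=T\Delta\varphi$ on $\Gamma$. The commutator $[\Delta^2,T]$ has order $j+3$, hence $(\Delta^2-\kappa^4)T\varphi=O(\kappa^{j+1})$. Now \eqref{hid} gives $\|T\Delta\varphi\|_\Gamma\lesssim\kappa^j$. For wave packets, elliptic regularity gives $\varphi=O^\infty(\kappa^{-2})$ and $(\Delta^2-\kappa^4)\varphi=O^\infty(1)$.
\end{proof}

\begin{lemma}\label{Lc}
Assume {\rm(O)}, and let $\phi=O^\infty(1)$ on $\Omega$. For large $\kappa$ there are $w=O^\infty(\kappa^{-2})$ on $\Omega$ and $p=O^\infty(\kappa^{-2})$ on $\Gamma$, with $p$ supported in $\Gamma_0$, such that
\[
(\Delta^2-\kappa^4)w=\phi,\qquad w|_\Gamma=0,\qquad\dn w=p,\qquad\Delta w|_\Gamma=O^\infty(1).
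\]
\end{lemma}
\begin{proof}
Let $\cP=\cP(\kappa,\eta)$ with $\eta$ from (O). The integral of $|g|^2$ over the $t$-neighborhood of $\partial\Gamma_0$ in $\Gamma$ is at most $Ct\|g\|_\Gamma\|g\|_{H^1(\Gamma)}$. Take for $t$ a small multiple of $1/\kappa$. By Lemma \ref{Ltr} and (O), we obtain real cutoffs $\chi\in C_c^\infty(\Gamma_0)$ with $|\nabla^j\chi|\le C_j\kappa^j$ and
\[
\|\chi\Delta\varphi\|_\Gamma\ge\tfrac\eta2\|\Delta\varphi\|,\qquad\varphi\in\cP .
\]
So there is a unique $\varphi\in\cP$ with $(\chi^2\Delta\varphi,\Delta e)_\Gamma=(\phi,e)$ for all $e\in\cP$. It satisfies $\|\Delta\varphi\|^2\lesssim\|\varphi\|\lesssim\kappa^{-2}\|\Delta\varphi\|$. By Lemma \ref{Ltr}, $p:=\chi^2\Delta\varphi|_\Gamma=O^\infty(\kappa^{-2})$.

By Green's formula, a solution of the boundary value problem for $w$ satisfies
\[
(\omega_j^2-\kappa^4)(w,e_j)=(\phi,e_j)-(p,\Delta e_j)_\Gamma .
\]
The right side vanishes for $e_j\in\cP$. By the Fredholm alternative, there is a smooth solution orthogonal to $\cP$. The dual form of \eqref{hid} on wave packets is
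\[
\sum_{l\le\omega_j<l+1}|(p,\Delta e_j)_\Gamma|^2\le C(1+l)^2\|p\|_\Gamma^2,\qquad l=0,1,\dots
\]
Since $|\omega_j-\kappa^2|>\eta$ for $e_j\notin\cP$, it follows that
\[
\|w\|^2\lesssim\kappa^{-4}\|\phi\|^2+\sum_{l\ge0}\frac{(1+l)^2\|p\|_\Gamma^2}{(l+\kappa^2)^2(1+|l-\kappa^2|)^2}\lesssim\kappa^{-4}.
\]
By \eqref{lift}, $L(0,p)=O^\infty(\kappa^{-7/2})$. Thus $w_0=w-L(0,p)\in H^2_0$ satisfies $(\Delta^2-\kappa^4)w_0=O^\infty(\kappa^{1/2})$. Elliptic regularity and induction give $w_0=O^\infty(\kappa^{-2})$. Lemma \ref{Ltr} gives $\Delta w_0|_\Gamma=O^\infty(1)$, while $\Delta L(0,p)|_\Gamma=O^\infty(\kappa^{-1})$.
\end{proof}

Assume now that (O) holds and that the semigroup is not exponentially stable. As in Section \ref{s3}, there is an undamped sequence with $G=0$ and $f=o(1)$. Put $\kappa=k_1$. Then
\[
s\asymp K\asymp\kappa^2,\qquad\epsilon=O(\kappa^{-2}),\qquad|\beta|\asymp s,\qquad k_2^2-\kappa^2=O(1).
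\]
The last relation follows from $c_1\kappa^4=c_2k_2^4=s^2$ and $c_1-c_2=O(\kappa^{-2})$. Lemma \ref{L1} gives $W_2=o(1)$, so \eqref{fine} yields
\begin{equation}\label{two}
(\Delta+\kappa^2)W_1=o(1),\qquad(\Delta-\kappa^2)W_2=o(1).
\end{equation}

Let $g=O^\infty(1)$ on $\Gamma$. Since $\Lambda\asymp\kappa^2$, the $H^1(\Gamma)$ norm of $(1-\Pi_\Lambda)g$ decays faster than any power of $\kappa$. The traces $W_3$ and $\dn W_3$ are $O(K^2)$ in $H^{-1/2}(\Gamma)$. Lemma \ref{L3} therefore gives
\begin{equation}\label{weak}
(W_3,g)_\Gamma=o(1),\qquad(\dn W_3,g)_\Gamma=o(\kappa^2).
\end{equation}

Take $\phi=O^\infty(1)$ on $\Omega$, and $w,p$ from Lemma \ref{Lc}. The functions $\Phi_1=(\Delta-\kappa^2)w$ and $\Phi_2=(\Delta+\kappa^2)w$ are $O^\infty(1)$, and $(\Delta+\kappa^2)\Phi_1=(\Delta-\kappa^2)\Phi_2=\phi$. On $\Gamma$ we have $\Phi_1=\Phi_2=\Delta w$ and $\dn\Phi_1=\dn\Phi_2-2\kappa^2p$. Test the two equations in \eqref{two} with $\Phi_1$ and $\Phi_2$, and subtract. By \eqref{cauchy},
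\[
(W_1-W_2,\phi)=(\epsilon W_3-\zeta,\dn\Phi_2)_\Gamma-\epsilon(\dn W_3,\Delta w)_\Gamma-2(W_1,\kappa^2p)_\Gamma+o(1).
\]
The first term on the right is $o(\kappa^{-1/2})$, by \eqref{fine}, \eqref{weak} and $\dn\Phi_2=O^\infty(\kappa^{3/2})$. The second is $o(1)$ by \eqref{weak}. In the third, $\kappa^2p=O^\infty(1)$ is supported in $\Gamma_0$, and $\|W_1-W_3\|_{\Gamma_0}=o(1)$ by Lemma \ref{Lw}(iii). So this term is also $o(1)$ by \eqref{weak}. Since $W_1-W_2=\beta y+o(1)$ and $|\beta|\asymp s$, we conclude that
\[
(v,\phi)=o(1)\qquad\text{whenever }\phi=O^\infty(1).
\]
Finally, extend $v$ by zero and let $\phi$ be its mollification at scale $1/(R\kappa)$, with $R$ fixed. Then $\phi=O^\infty(1)$. By \eqref{yb}, $\|\nabla v\|\lesssim\kappa$, so $\|v-\phi\|\le C/R$. Hence $\|v\|^2\le C/R+o(1)$ for every $R$, contradicting \eqref{equi}. This proves sufficiency.

\section{Necessity of the Observability Condition (Proof of Theorem \ref{T2})}\label{s5}

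Suppose that (O) fails. Then there are sequences $\kappa\to\infty$, $\eta\to0$ and $\varphi\in\cP(\kappa,\eta)$ with
\[
\|\Delta\varphi\|=1,\qquad\|\Delta\varphi\|_{\Gamma_0}=o(1),\qquad(\Delta^2-\kappa^4)\varphi=o^\infty(1).
\]
We add a small second sound wave to $\varphi$ and obtain approximate eigenvectors of $\cA$.

\subsection{Boundary Values of the Wave Packet}

Put $g=\Delta\varphi|_\Gamma$, $g_1=\dn\Delta\varphi$ and $\Phi=(\Delta+\kappa^2)\varphi$. By Lemma \ref{Ltr}, $g=O^\infty(1)$. The function $\Phi-L(g,0)$ vanishes on $\Gamma$, and by \eqref{lift} its image under $\Delta-\kappa^2$ is $O^\infty(\kappa^{3/2})$. The energy estimate and elliptic regularity give
\begin{equation}\label{evan}
\Phi=O^\infty(\kappa^{-1/2}),\qquad\text{and hence}\qquad g_1=\dn\Phi=O^\infty(\kappa).
\end{equation}
Extend $g|_{\Gamma_0}$ to a function $g_0$ on $\Gamma$, using an extension operator that is bounded on every $H^j$, $j\ge0$. Then $g_0=o^\infty(1)$.

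\subsection{Construction of Approximate Eigenvectors}

For large $\kappa$, the intermediate value theorem gives $s\asymp\kappa^2$ such that
\[
s^2=(\sigma+c)\kappa^4,\qquad c=\frac{K^2}{K^2-\kappa^2}\in(1,2),\qquad K=s\sqrt\tau .
\]
Define the residuals
\[
R_1(y,\theta)=\Delta(\sigma\Delta y+\theta)-s^2y,\qquad R_2(y,\theta)=\Delta\theta+K^2(\theta-\Delta y).
\]
We call a sequence of smooth pairs $(y,\theta)$ an \emph{approximate solution} if
\begin{equation}\label{app}
R_1(y,\theta)=f+\Delta e,\qquad f=o(1),\quad e=o(1/s),\qquad R_2(y,\theta)=o(s).
\end{equation}
We construct three of them.

\emph{The bending wave.} Let $\theta_0=c\Delta\varphi$. Then $R_1(\varphi,\theta_0)=(\sigma+c)(\Delta^2-\kappa^4)\varphi=o(1)$. Since $K^2(c-1)=c\kappa^2$, we have $R_2(\varphi,\theta_0)=c\Delta\Phi=O(\kappa^{3/2})=o(s)$.

\emph{Second sound.} Let $K_*=K(1+1/\sigma)^{1/2}$, and put
\[
\theta_1=-c\,\psi(d)\Big(g_0\cos(K_*d)-\frac{g_1}{K_*}\sin(K_*d)\Big),\qquad\xi=\frac{\theta_1}{\sigma K_*^2}.
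\]
On $\Gamma$ we have $\theta_1=-cg_0$ and $\dn\theta_1=-cg_1$. By \eqref{evan}, both amplitudes $g_0$ and $g_1/K_*$ are $o^\infty(1)$. Since $K_*\asymp\kappa^2\asymp s$, differentiation in the collar gives
\[
\theta_1=o(1),\qquad\nabla\theta_1=o(s),\qquad e':=K_*^{-2}(\Delta+K_*^2)\theta_1=o(1/s).
\]
Now $\sigma\Delta\xi+\theta_1=e'$. So $R_1(\xi,\theta_1)=\Delta e'-s^2\xi$ and $R_2(\xi,\theta_1)=K^2e'$, and \eqref{app} holds.

\emph{A boundary layer.} Let $\xi'=L(\xi|_\Gamma,\dn\xi)$. By \eqref{lift}, $\xi'=O^\infty(\kappa^{-9/2})$. Thus $s^2\xi'=o(1)$ and $\Delta\xi'=o(1/s)$, so $(\xi',0)$ satisfies \eqref{app}.

By linearity, $y=\varphi+\xi-\xi'$ and $\theta=\theta_0+\theta_1$ satisfy \eqref{app}. By construction,
\[
y\in H^2_0,\qquad\theta=0\ \text{ on }\Gamma_0,\qquad\dn\theta=0\ \text{ on }\Gamma,\qquad\|\Delta y\|\to1,\qquad\nabla\theta=o(s).
\]
With $e$ from \eqref{app}, let $w\in H_0^2$ solve $\sigma\Delta^2w=\Delta e$, so that $\Delta w=o(1/s)$. Put
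\[
q=-\frac{\nabla\theta}{is\tau},\qquad U=(y-w,\ isy,\ \theta,\ q).
\]
Then $U\in\mathcal D(\cA)$ for every $h\in(0,\infty]$, $\liminf\|U\|_\cH^2\ge\sigma$, and
\[
(is-\cA)U=\Big(-isw,\ f,\ -\frac{R_2(y,\theta)}{is\tau},\ \frac q\tau\Big)=o(1)\quad\text{in }\cH .
\]
By Lemma \ref{GP} the semigroup is not exponentially stable. This completes the proof of Theorem \ref{T2}.

\section{Examples}\label{s6}

We take $m=0$ throughout this section.

\medskip\noindent{\bf Example 1} (annular plate).
Let $\Omega=\{1<|x|<2\}\subset\mathbb R^2$. If $\Gamma_0$ is the outer circle, then (M) holds with $x_0=0$, and the plate is exponentially stable. If $\Gamma_0$ is the inner circle, it is not.

To see this, let $\varphi$ be a lowest clamped eigenfunction with angular wave number $l\to\infty$, with $\|\varphi\|=1$ and $\Delta^2\varphi=\kappa^4\varphi$. Trial functions supported near $|x|=2$ give $\kappa^2\le(\frac14+o(1))l^2$. On the other hand,
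\[
l^2\int_\Omega|x|^{-2}|\varphi|^2\le\|\nabla\varphi\|^2\le\kappa^2 .
\]
So $\varphi\to0$ in $L^2(\{1<|x|<\frac32\})$. Let $\chi$ be a cutoff supported in $|x|<\frac32$ and equal to $1$ near $\Gamma_0$. Then $w=\kappa^{-2}\chi\varphi$ is $o^\infty(\kappa^{-2})$, and $(\Delta^2-\kappa^4)w=O(\kappa)$. By \eqref{hid}, $\|\Delta\varphi\|_{\Gamma_0}=o(\|\Delta\varphi\|)$, so (O) fails.

\medskip\noindent{\bf Example 2} (Gurtin--Pipkin law).
In the history formulation, the plate with thermal memory reads
\begin{equation}\label{gp}
\begin{gathered}
u_{tt}+\sigma\Delta^2u+\Delta\theta=0,\qquad
\theta_t-\int_0^\infty\mu(\xi)\Delta\eta(\xi)\,d\xi-\Delta u_t=0,\\
\eta_t+\eta_\xi=\theta,\qquad\eta|_{\xi=0}=0 .
\end{gathered}
\end{equation}
Assume that $\mu$ is positive, bounded and absolutely continuous, with $\mu'\le-c\mu$ for some $c>0$. For hinged plates this model is known to lack exponential stability \cite{GMP}. For clamped plates, \eqref{gp} generates in the usual way a contraction semigroup on $H_0^2\times L^2\times L^2\times L^2_\mu(\mathbb R_+;H^1_0)$, with dissipation $\frac12\int|\mu'|\|\nabla\eta\|^2d\xi$. \emph{This semigroup is exponentially stable.}

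Otherwise Lemma \ref{GP} gives normalized approximate eigenvectors with frequencies $s\ge0$. Their dissipation tends to zero. Hence $\eta\to0$ in the history space and $\int\mu'\nabla\eta\,d\xi=o(1)$. Put $q=-\int\mu\nabla\eta\,d\xi=o(1)$ and $1/\tau=\int\mu\,d\xi$. Take the gradient of $is\eta+\eta_\xi-\theta=o(1)$ and integrate against $\mu$. This gives $is\tau q+\nabla\theta=o(1)$. After normalization, $(u,v,\theta,q)$ is an undamped sequence with $\Gamma_0=\Gamma$, contradicting Proposition \ref{key}.

\medskip\noindent{\bf Example 3} (von K\'arm\'an plate).
Let $n=2$ and $u=\dn u=\theta=0$ on $\Gamma$. We consider real solutions of \eqref{sys} with the first equation replaced by
\[
u_{tt}+\sigma\Delta^2u+\Delta\theta=[u,\Psi(u)],\qquad\Delta^2\Psi(u)=-[u,u],\quad\Psi(u)\in H^2_0,
\]
where $[u,\Psi]=\dv(\operatorname{cof}(D^2\Psi)\nabla u)$. We use the following facts from \cite[Ch.~1]{CL}. The quadratic map $\Psi:H_0^2\to W^{2,\infty}$ is Lipschitz on bounded sets, and it takes weakly convergent sequences to sequences that converge in $H^2_0$. Moreover, $-[u,\Psi(u)]$ is the gradient of $\frac14\|\Delta\Psi(u)\|^2$. So mild solutions exist globally, and
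\[
\cE=\tfrac12\|U\|_\cH^2+\tfrac14\|\Delta\Psi(u)\|^2\qquad\text{satisfies}\qquad\cE(T)+\int_0^T\|q\|^2dt=\cE(0).
\]

\begin{proposition}
For every $R>0$ there are $C,\omega>0$ such that $\cE(t)\le Ce^{-\omega t}\cE(0)$ whenever $\cE(0)\le R$.
\end{proposition}
\begin{proof}
Let $(is-\cA)U=F+(0,f,0,0)$. Proposition \ref{key} gives
\[
\|U\|_\cH\le C\big(\|F\|_\cH+\|q\|+(1+|s|)^{-1/2}\|f\|\big).
\]
Subtracting $(w,0,0,0)$ from $U$, where $\sigma\Delta^2w=f$ and $w\in H^2_0$, shows that the last term may be replaced by $(1+|s|)\|f\|_{H^{-2}}$. Hence, for every $\eta>0$ and all real $s$,
\[
\|U\|_\cH\le C(\|F\|_\cH+\|q\|)+\eta\|f\|+C_\eta\|f\|_{H^{-2}} .
\]
Now let $U(t)$ be a solution with $\cE(0)\le R$, and put $f=[u,\Psi(u)]$. Then $\|f\|\le C_R\|U\|_\cH$, $\|f\|_{H^{-2}}\le C_R\|\nabla u\|$ and $\cE\le C_R\|U\|_\cH^2$. Apply the last displayed inequality to the Fourier transform of $\chi(t/T)U(t)$, where $0\ne\chi\in C_c^\infty(0,1)$. Plancherel's theorem gives
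\[
T\cE(T)\le C_R\int_0^T\|q\|^2dt+C_R(T^{-1}+\eta^2T)\,\cE(0)+C_{R,\eta}\int_0^T\|\nabla u\|^2dt .
\]
Fix $T$ large and $\eta$ small. The energy identity then yields
\begin{equation}\label{lot}
\cE(0)\le C\int_0^T\big(\|q\|^2+\|\nabla u\|^2\big)\,dt .
\end{equation}

We claim that the term $\|\nabla u\|^2$ can be dropped. Otherwise there are solutions with $0<\cE(0)=\varepsilon^2\le R$ and $\int_0^T\|q\|^2dt=o(\varepsilon^2)$. Along a subsequence, $\varepsilon\to\varepsilon_0\ge0$, $U/\varepsilon\to\hat U$ weakly-$*$ in $L^\infty(0,T;\cH)$, and $u/\varepsilon\to\hat u$ in $C([0,T];H^1_0)$. By \eqref{lot}, $\hat u\ne0$. We have $\hat q=0$. Cattaneo's law with the isothermal condition reads
\[
\tau\frac{d}{dt}(q,X)+(q,X)=(\theta,\dv X),\qquad X\in H^1(\Omega)^2,
\]
so $\hat\theta=0$. The second equation of \eqref{sys} gives $\Delta\hat u_t=0$. Thus $\hat u$ is stationary and $\sigma\Delta^2\hat u=\varepsilon_0^2[\hat u,\Psi(\hat u)]$. Testing with $\hat u$ gives $\sigma\|\Delta\hat u\|^2+\varepsilon_0^2\|\Delta\Psi(\hat u)\|^2=0$, a contradiction.

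Therefore $\cE(0)\le C(\cE(0)-\cE(T))$, and iteration proves the proposition.
\end{proof}

\section{Conclusions}

Whether Cattaneo's law destroys the exponential stability of a plate depends on the boundary conditions.
\begin{itemize}
\item A clamped plate with a conducting edge is exponentially stable in every smooth bounded domain, uniformly for bounded inertia and relaxation time.
\item Without inertia, a conducting part of the edge gives exponential stability exactly when it observes the elastic plate at high frequencies.
\item The same mechanism stabilizes clamped plates with thermal memory and von K\'arm\'an plates.
\end{itemize}
In particular, rates that are optimal for the abstract systems of \cite{FLR,DHKZ} need not be optimal for the same differential equations under other boundary conditions.

We have not treated free edges or domains with corners. When (O) fails, Remark \ref{poly} gives the order $t^{-1}$, and we have not determined how the optimal order then depends on $\Gamma_0$.

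\end{document}
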